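\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GDM}{\Gamma_{\mathrm{DM}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\vb}{vb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Virtual Betti numbers of non-arithmetic lattices]{Virtual Betti numbers of non-arithmetic lattices in $\PU(3,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two commensurability classes of non-arithmetic lattices in $\PU(n,1)$ with $n\ge 3$ are known, both with $n=3$. We prove that they have infinite virtual first Betti number. For this, we construct Zariski dense homomorphisms from the Deligne--Mostow example to a Gaussian arithmetic lattice in $\PU(5,1)$, and from the lattice attached to the reflection group $G_{29}$ to an Eisenstein arithmetic lattice in $\PU(9,1)$. We deduce that both examples have infinite congruence kernel, and that the virtual first Betti number is infinite for every Deligne--Mostow lattice, as well as for the non-arithmetic lattice in $\PU(2,1)$ recently found by Yu.
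\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sec:intro}

\subsection{Virtual first Betti numbers}
\label{ss11}

The {\em virtual first Betti number} $\vb_1(\Gamma)$ of a finitely generated group is the supremum of $\dim H^1(\Gamma',\C)$ over the subgroups $\Gamma'\subseteq\Gamma$ of finite index. It depends only on the commensurability class of $\Gamma$. A long-standing problem asks whether $\vb_1(\Gamma)>0$ for every lattice $\Gamma$ in $\PU(n,1)$, the automorphism group of the complex ball $\B^n$; see for instance \cite{Ka}.

The answer is positive for arithmetic lattices {\em of the simplest type}, that is, those defined by a hermitian form over a CM field. This is due to Kazhdan \cite{Kz} in the cocompact case and to Shimura \cite{Sh} in general. Since an arithmetic lattice has dense commensurator, one non-zero class produces infinitely many independent ones, and so $\vb_1=\infty$ for these lattices; see Agol \cite{Ag} and Venkataramana \cite{Ve}.

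\subsection{Non-arithmetic lattices}
\label{ss12}

Neither step applies to a non-arithmetic lattice: the construction of the first class is arithmetic, and the commensurator is discrete.

In $\PU(2,1)$, the known non-arithmetic lattices form the $22$ commensurability classes listed by Deraux, Parker and Paupert \cite{DPP}, and one more class found by Yu \cite{Yu}. Some of the $22$ classes are known to have $\vb_1>0$, either because a forgetful map between moduli spaces sends them onto a hyperbolic triangle group, or by a computer search through subgroups of finite index. For several others both methods fail. We refer to Deraux \cite{D11,D23} for these results, and to Stover \cite[\S3.2.3]{St} for related questions.

For $n\ge 3$, the literature contains two classes, both in $\PU(3,1)$. The first is represented by the Deligne--Mostow lattice $\GDM$ with weights $(3,3,3,3,5,7)/12$, from \cite{DM}. The second is represented by the lattice $\Gamma_{29}=\mathcal{C}(G_{29},3)$, which Couwenberg, Heckman and Looijenga \cite{CHL} obtained from the reflection arrangement of the Shephard--Todd group $G_{29}$. Deraux \cite{D20} proved that $\Gamma_{29}$ is non-arithmetic and is not commensurable with $\GDM$. Forgetful maps to $\MM_{0,4}$ give only finite triangle groups for $\GDM$, and they are not available for $\Gamma_{29}$. Our first result answers the question from \S\ref{ss11} for both classes.

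\begin{theorem}
\label{thm:a}
If $\Gamma$ is commensurable with $\GDM$ or with $\Gamma_{29}$, then $\vb_1(\Gamma)=\infty$.
\end{theorem}

Neither lattice is cocompact, and holomorphic $1$-forms on finite covers of non-compact ball quotients have also been studied by Yeung \cite{Ye}. Our argument is independent of that paper and makes no use of the cusps. The classes we construct are detected on a compact curve.

\subsection{Homomorphisms to Picard modular groups}
\label{ss13}

The cohomology in Theorem \ref{thm:a} is pulled back from arithmetic lattices of larger dimension. Let $\OO$ be the ring of integers of an imaginary quadratic field, and let $M$ be a hermitian $\OO$-lattice of signature $(N,1)$. The {\em Picard modular group} $\PU(M)$ is the image of the unitary group of $M$ in $\PU(N,1)$. It is an arithmetic lattice of the simplest type. Set $\omega=e^{2\pi i/3}$.

\begin{theorem}
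\label{thm:b}
There are homomorphisms with Zariski dense image
\begin{enumerate}
\item\label{b1} $\rho\colon\GDM\to\PU(M)\subset\PU(5,1)$, with $M$ a hermitian $\Z[i]$-lattice;
\item\label{b2} $\rho\colon\Gamma_{29}\to\PU(M)\subset\PU(9,1)$, with $M$ a hermitian $\Z[\omega]$-lattice.
\end{enumerate}
\end{theorem}

Homomorphisms between complex hyperbolic lattices that do not extend to the ambient groups go back to Mostow \cite{Mo80}. Further examples, and the associated holomorphic maps, appear in work of Toledo \cite{To}, Deraux \cite{D11}, and Deroin and Eynard \cite{DE}.

Our representations factor through Hecke algebras. They are modelled on the representation of type $B_4$ indexed by the bipartition $((2),(2))$, see Hoefsmit \cite{Ho}, and on the deformation of the symmetric square of the reflection representation of $G_{29}$, see Malle and Michel \cite{MM}. We construct them directly, so that no result on Hecke algebras and no machine computation is needed.

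What matters is the field of definition together with the signature. Both lattices are defined over $\Q(i,\omega)$. On a suitable subgroup with three generators, $\rho$ contains two Galois conjugate $3$-dimensional representations over this field. Having both of them allows $\rho$ to descend to a quadratic field. Only one of the two is indefinite, and it accounts for the single negative direction.

\subsection{Lattices in other dimensions}
\label{ss14}

By a {\em Deligne--Mostow lattice} we mean a lattice in $\PU(n,1)$, $n\ge 2$, whose weights satisfy Mostow's half-integrality condition \cite{Mo86}, recalled in \S\ref{ss21}. Up to commensurability, $\GDM$ is the only one of them that is out of reach of Shimura's theorem and of forgetful maps. This leads to the first part of our last theorem.

\begin{theorem}
\label{thm:c}
The following lattices have infinite virtual first Betti number.
\begin{enumerate}
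\item\label{c1} All Deligne--Mostow lattices.
\item\label{c2} All Couwenberg--Heckman--Looijenga lattices in $\PU(n,1)$, $n\ge 3$, attached to finite complex reflection groups.
\item\label{c3} The non-arithmetic lattice $\Lambda_{29}\subset\PU(2,1)$ of \cite{Yu}.
\end{enumerate}
\end{theorem}

In Proposition \ref{prop:csp} we also deduce that $\GDM$ and $\Gamma_{29}$ do not have the congruence subgroup property. We do not treat the remaining classes from \cite{DPP}, and we do not know whether $\GDM$ and $\Gamma_{29}$ virtually map onto non-abelian free groups.

\section{Two integral representations}
\label{sec:reps}

In this section we construct the homomorphisms from Theorem \ref{thm:b}. Zariski density is proved in \S\ref{ss32}.

\subsection{Presentations}
\label{ss21}

We write $\br_k(a,b)$ for the relation $aba\cdots=bab\cdots$, with $k$ factors on each side. Both presentations below come from the same principle. If a divisor is removed from the orbifold $\Gamma\backslash\B^n$, then $\Gamma$ is obtained from the orbifold fundamental group of the complement by killing a power of the meridian of each component, the exponent being the ramification index along that component.

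{\bf Deligne--Mostow lattices.} Let $\mu_1,\dots,\mu_{n+3}\in(0,1)$ be rational numbers with sum $2$. Let $S$ be a set of indices with equal weights, possibly empty, and let $\Sigma$ be its symmetric group. When $\mu_j+\mu_k<1$, $j\ne k$, put $m_{jk}=(1-\mu_j-\mu_k)^{-1}$. Mostow's condition requires that $2m_{jk}\in\Z$ if $j,k\in S$, and that $m_{jk}\in\Z$ otherwise.

By \cite{DM,Mo86} (see also \cite{Th}), the corresponding lattice is the quotient of the mapping class group $\pi_1^{\mathrm{orb}}(\MM_{0,n+3}/\Sigma)$ by one relation for each pair with $\mu_j+\mu_k<1$. If $j,k\in S$, we kill the power $2m_{jk}$ of a half twist exchanging the points $j$ and $k$. Otherwise, we kill the power $m_{jk}$ of a Dehn twist about a curve enclosing them. Different choices of $S$ give commensurable lattices.

For $\GDM$ we take $\Sigma=S_4$, and we place the points of weights $5/12$ and $7/12$ at $0$ and $\infty$. The mapping class group is then the Artin group of type $B_4$ modulo its center. This Artin group has generators $\tau,\sigma_1,\sigma_2,\sigma_3$ and relations
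\begin{equation}
\label{eq:b4}
\begin{gathered}
\br_4(\tau,\sigma_1),\quad \br_3(\sigma_1,\sigma_2),\quad \br_3(\sigma_2,\sigma_3),\\
\br_2(\tau,\sigma_2),\quad \br_2(\tau,\sigma_3),\quad \br_2(\sigma_1,\sigma_3).
\end{gathered}
\end{equation}
The $\sigma_j$ are half twists, $\tau$ is the twist around $0$ and the first point, and $(\tau\sigma_1\sigma_2)^3$ is the twist around $\infty$ and the fourth point. So $\GDM$ is obtained by killing the center and imposing
\begin{equation}
\label{eq:dmrel}
\sigma_1^4=\tau^3=(\tau\sigma_1\sigma_2)^{18}=1.
\end{equation}

{\bf The lattice $\Gamma_{29}$.} By \cite{BM,Be}, the braid group of $G_{29}$ has generators $r_1,\dots,r_4$ and relations
\begin{equation}
\label{eq:b29}
\begin{gathered}
\br_3(r_1,r_2),\quad \br_3(r_2,r_3),\quad \br_3(r_3,r_4),\quad \br_2(r_1,r_3),\quad \br_2(r_1,r_4),\\
\br_4(r_2,r_4),\quad \br_4(r_3,r_2r_4).
\end{gathered}
\end{equation}
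The numbering is that of \cite[\S5.2]{D20}. The space $\Gamma_{29}\backslash\B^3$ is the quotient by $G_{29}$ of $\PP^3$ with $20$ points blown up and $40$ points deleted. The reflecting planes and the exceptional divisors give two divisors in it, both of ramification index $3$, with meridians $r_1$ and $(r_2r_4r_3)^8$. So $\Gamma_{29}$ is obtained by killing the center and imposing
\begin{equation}
\label{eq:29rel}
r_1^3=(r_2r_4r_3)^{24}=1;
\end{equation}
see \cite[Theorem 7.1]{CHL}, \cite[\S\S4, 5.3]{Dvol} and \cite[\S4]{Yu}.

\subsection{The hermitian spaces}
\label{ss22}

We treat the two lattices together. Put $(m,p)=(3,4)$ in Case I, which corresponds to $\GDM$, and $(m,p)=(4,3)$ in Case II, which corresponds to $\Gamma_{29}$. Set
\[
\eta=e^{2\pi i/p},\qquad \OO=\Z[\eta],\qquad \Theta=\{\theta\in\C \mid \theta^m=1,\ \theta\neq 1\}.
\]
Hermitian forms are linear in the first variable. Let $U$ be the positive definite hermitian space with orthonormal basis $\{\varepsilon_\theta\}_{\theta\in\Theta}$, and define $J\varepsilon_\theta=\theta\varepsilon_\theta$. Consider the vectors $e=\sum_\theta\sqrt{c_\theta}\,\varepsilon_\theta$ and $f=(1+J)e$, where
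\[
\text{I:}\quad c_{\omega^{\pm1}}=\frac{3\mp\sqrt3}{6};\qquad\quad
\text{II:}\quad c_{\pm i}=\frac{3\mp\sqrt3}{12},\quad c_{-1}=\frac12 .
\]
These numbers are chosen so that $\ip{e}{e}=1$ and $\ip{Je}{e}=1/(\eta-1)$. The last number has real part $-1/2$, so
\begin{equation}
\label{eq:ef}
\ip{f}{f}=1,\qquad (1-\eta)\ip{f}{e}=-\eta,\qquad (1-\eta)\ip{e}{f}=1.
\end{equation}

For $x,y\in U$, let $xy^*$ be the operator $z\mapsto\ip{z}{y}x$. We define operators $A_{gh}$ on $U$, indexed by $g,h\in\{s,t,u,v\}$. In both cases,
\[
A_{gg}=1-\eta,\qquad A_{vt}=A_{vu}=1,\qquad A_{tu}=1+J.
\]
The operators involving $s$ depend on the case:
\[
\begin{array}{llll}
\text{I:} & A_{ts}=(1-\eta)ff^*, & A_{us}=(1-\eta)ee^*, & A_{vs}=1;\\[3pt]
\text{II:} & A_{ts}=1, & A_{us}=(1-\eta)ef^*, & A_{vs}=(1-\bar\eta)ee^*.
\end{array}
\]
The others are determined by the rule
\begin{equation}
\label{eq:adj}
A_{hg}=-\eta A_{gh}^*,
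\end{equation}
which is symmetric in $g$ and $h$, and holds for $g=h$.

Let $\widetilde V=U_s\oplus U_t\oplus U_u\oplus U_v$ be the sum of four copies of $U$, and write $y_g\in U_g$ for the copy of $y\in U$. Define linear maps $\pi_g\colon\widetilde V\to U$ and a sesquilinear form $H$ on $\widetilde V$ by
\[
\pi_g(y_h)=A_{gh}y,\qquad H(\xi,y_g)=\frac{\ip{\pi_g\xi}{y}}{1-\eta}.
\]
By \eqref{eq:adj}, $H$ is hermitian. It restricts to the given inner product on each $U_g$.

\begin{lemma}
\label{lem:null}
All the maps $\pi_g$ vanish on the two independent vectors
\[
\text{\rm I:}\quad n_1=f_s-f_t,\ \ n_2=e_s-e_u;\qquad
\text{\rm II:}\quad n_1=f_s-e_u,\ \ n_2=\eta e_s+e_v .
\]
\end{lemma}

\begin{proof}
Each $n_j$ lies in a sum $U_s\oplus U_g$. Since $e$ and $f$ are unit vectors, the definitions give $\pi_sn_j=\pi_gn_j=0$. For the other two maps we use \eqref{eq:ef}. In Case I we have $J+J^{-1}=-1$, so $\pi_vn_1=\pi_vn_2=0$ and
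\[
\pi_un_1=(1-\eta)\ip{f}{e}e+\eta(2+J+J^{-1})e=0,\quad
\pi_tn_2=(1-\eta)\ip{e}{f}f-f=0.
\]
In Case II, $\pi_tn_1=f-f=0$, $\pi_tn_2=\eta e-\eta e=0$, and
\[
\pi_vn_1=(1-\bar\eta)\ip{f}{e}e-e=0,\quad
\pi_un_2=\eta(1-\eta)\ip{e}{f}e-\eta e=0.\qedhere
\]
\end{proof}

Hence $H$ and the $\pi_g$ descend to $V=\widetilde V/(\C n_1+\C n_2)$. This space has dimension $6$ in Case I and $10$ in Case II. Each $U_g$ is positive definite, so it embeds in $V$, and we keep the same notation for its image. Define operators on $V$ by
\[
R_g\xi=\xi-(\pi_g\xi)_g .
\]
Then $R_g$ is multiplication by $\eta$ on $U_g$ and the identity on $U_g^\perp$. In particular, $R_g$ is unitary of order $p$, and for every unitary operator $F$,
\begin{equation}
\label{eq:conj}
F(U_g)=U_h\quad\Longrightarrow\quad FR_gF^{-1}=R_h .
\end{equation}

Let $L=\OO[J]e\subset U$, and let $M$ be the image of $L_s\oplus L_t\oplus L_u\oplus L_v$ in $V$.

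\begin{lemma}
\label{lem:lattice}
The module $M$ is an $\OO$-lattice of full rank in $V$. It is preserved by every $R_g$, and $H(M,M)\subset\Q(\eta)$.
\end{lemma}

\begin{proof}
Since all $c_\theta$ are non-zero, $e,\dots,J^{m-2}e$ is a basis of $U$ over $\C$, and a basis of $L$ over $\OO$. The vectors $n_1,n_2$ have their components in $L$. This gives the first claim.

For $k=0,1,-1$, the number $(1-\eta)\ip{J^ke}{e}$ equals $1-\eta$, $-1$, $\eta$, respectively. In Case II it vanishes for $k=2$. Therefore $(1-\eta)\ip{L}{L}\subseteq\OO$. It follows that every $A_{gh}$ preserves $L$, which gives the other claims.
\end{proof}

\subsection{The signature}
\label{ss23}

For $\theta\in\Theta$, let $V_\theta$ be the span of the vectors $a_g=(\varepsilon_\theta)_g$, with $g\in\{t,u,v\}$. We omit $\theta$ from the notation $a_g$. The subspaces $V_\theta$ are mutually orthogonal, and they are preserved by $R_t,R_u,R_v$. On $V_\theta$ the operators $A_{gh}$ become scalars. In the order $t,u,v$, they form the matrix
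\begin{equation}
\label{eq:matrix}
(A_{gh})=\begin{pmatrix}
1-\eta & 1+\theta & -\eta\\
-\eta(1+\bar\theta) & 1-\eta & -\eta\\
1 & 1 & 1-\eta
\end{pmatrix},
\end{equation}
and we have $R_ga_h=a_h-A_{gh}a_g$ and $H(a_h,a_g)=A_{gh}/(1-\eta)$. Set $V_0=\sum_\theta V_\theta$.

\begin{prop}
\label{prop:sign}
The form $H$ on $V$ has signature $(5,1)$ in Case I and $(9,1)$ in Case II. The subspace $V_\theta$ has signature $(2,1)$ for $\theta=e^{2\pi i/m}$, and $(3,0)$ otherwise.
\end{prop}

\begin{proof}
By \eqref{eq:matrix}, the Gram determinant of $a_t,a_u,a_v$ is
\[
d_\theta=\frac{(1+\eta\bar\theta)(1-\eta^2\theta)}{(1-\eta)^3}.
\]
Its values are
\[
\text{I:}\quad d_{\omega^{\pm1}}=\frac{-1\mp\sqrt3}{4};\qquad\quad
\text{II:}\quad d_{\pm i}=\mp\frac{\sqrt3}{9},\quad d_{-1}=\frac13 .
\]
The unit vectors $a_u,a_v$ have Gram determinant $1-|1-\eta|^{-2}>0$, so they span a positive definite plane. This determines the signature of each $V_\theta$. Thus $V_0$ has signature $(5,1)$ in Case I, where $V_0=V$, and $(8,1)$ in Case II.

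In Case II, pick $z=\sum z_\theta\varepsilon_\theta\neq 0$ in $U$, orthogonal to $e$ and $f$. Let $\xi\in U_s$ be its copy. Then $\pi_u\xi=\pi_v\xi=0$ and $\pi_t\xi=z$. So $\xi$ is orthogonal to $a_u$ and $a_v$, while $|H(\xi,a_t)|^2=|z_\theta|^2/3$. The $(t,t)$ entry of the inverse Gram matrix of $V_\theta$ is $2/(3d_\theta)$. Hence the component $\xi'$ of $\xi$ orthogonal to $V_0$ satisfies
\begin{align*}
H(\xi',\xi')&=\sum_\theta\Big(1-\frac{2}{9d_\theta}\Big)|z_\theta|^2\\
&=|z_i|^2+|z_{-i}|^2+\frac13|z_{-1}|^2+\frac{2}{\sqrt3}\big(|z_i|^2-|z_{-i}|^2\big).
\end{align*}
The condition $\ip{z}{f}=0$ gives $c_i|z_i|^2=c_{-i}|z_{-i}|^2$. Since $c_i<c_{-i}$, we get $|z_i|\ge|z_{-i}|$, and so $H(\xi',\xi')>0$. As $\dim V=10$, the signature is $(9,1)$.
\end{proof}

\subsection{Braid relations}
\label{ss24}

The relations between two of the operators $R_g$ follow from \eqref{eq:conj}.

\begin{lemma}
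\label{lem:pairs}
The relations $\br_3(R_t,R_v)$ and $\br_3(R_u,R_v)$ hold in both cases. In addition, we have
\begin{enumerate}
\item[\rm I:] $\br_3(R_s,R_v)$ and $\br_2(R_s,R_t)$;
\item[\rm II:] $\br_3(R_s,R_t)$, $\br_2(R_s,R_u)$, $\br_2(R_s,R_v)$ and $\br_4(R_t,R_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\ne h$ and $y\in U$,
\begin{equation}
\label{eq:two}
R_gR_h\,y_g=\big((\eta+A_{gh}A_{hg})y\big)_g-(A_{hg}y)_h .
\end{equation}
Whenever $\br_3(R_g,R_h)$ is claimed, one of $A_{gh},A_{hg}$ is $1$ and the other is $-\eta$. Then $R_gR_h(U_g)=U_h$, and \eqref{eq:conj} gives the relation.

Whenever $\br_2(R_s,R_g)$ is claimed, the image of $A_{sg}$ is spanned by $e$ or by $f$, and the copy of this vector in $U_s$ lies in $U_g$ by Lemma \ref{lem:null}. So $R_s$ preserves $U_g$, and it commutes with $R_g$.

For the last relation, put $K=A_{tu}A_{ut}=-\eta|1+\theta|^2$ on $V_\theta$. From \eqref{eq:two},
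\[
R_uR_tR_u\,a_t=(\eta+K)a_t-A_{ut}(2\eta+K)a_u .
\]
We have $K=-2\eta$ if $\theta=\pm i$, and $A_{ut}=0$ if $\theta=-1$. Thus $R_uR_tR_u$ preserves $U_t$, and it commutes with $R_t$.
\end{proof}

Next, set $W=R_tR_u$. In $V_\theta$, put $a=a_v$ and $b=Wa$, and let $\Pi_\theta$ be their span.

\begin{lemma}
\label{lem:plane}
The vectors $a$ and $b$ are independent, and
\begin{equation}
\label{eq:plane}
R_va=\eta a,\quad R_vb=b-(1-\eta\theta)a,\quad Wb=\eta\theta a+(1-\eta\theta)b .
\end{equation}
In particular, $R_v$ and $W$ preserve $\Pi_\theta$. Moreover, the following hold.
\begin{enumerate}
\item\label{p1} $WR_vW\,a=\eta\theta a$, and $\br_4(R_v,W)$ is satisfied on $V$.
\item\label{p2} On $\Pi_\theta$, the operator $WR_v$ has trace $0$ and square $\eta^2\theta$. Its third eigenvalue on $V_\theta$ is $-\eta\bar\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using \eqref{eq:matrix}, we find $b=a_v+\eta a_u-\eta\theta a_t$, and then
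\[
R_vb=b-(1-\eta\theta)a=\eta(\theta a_v+a_u-\theta a_t).
\]
The operator $R_u$ sends this vector to $\eta\theta(a_v-a_t)$, which $R_t$ sends to $\eta\theta a_v$. So $WR_vb=\eta\theta a$, and this proves \eqref{eq:plane}. It also shows that $WR_vW$ preserves $U_v$. By \eqref{eq:conj} it commutes with $R_v$, which gives Part \eqref{p1}.

Finally, $WR_v$ sends $a$ to $\eta b$ and $b$ to $\eta\theta a$, and its determinant on $V_\theta$ is $\eta^3$. This gives Part \eqref{p2}.
\end{proof}

\subsection{Irreducibility}
\label{ss25}

The next lemma will take care of the centers of the two braid groups.

\begin{lemma}
\label{lem:irr}
The group $\langle R_t,R_u,R_v\rangle$ acts irreducibly on each $V_\theta$, and the group $\langle R_s,R_t,R_u,R_v\rangle$ acts irreducibly on $V$.
\end{lemma}

\begin{proof}
As $V_\theta$ is non-degenerate, a non-zero invariant subspace of it contains a vector moved by one of the three reflections, hence one of the $a_g$. Since $A_{vt},A_{tv},A_{vu},A_{uv}$ are non-zero, it contains all three.

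By Lemma \ref{lem:plane}\eqref{p1}, $WR_vW$ acts by $\eta\theta$ on the $\eta$-eigenline of $R_v$ in $V_\theta$. So the representations $V_\theta$ are pairwise non-isomorphic. In Case II there is one more summand, the line $V_0^\perp$, on which $R_t,R_u,R_v$ act trivially.

Let $V'\subseteq V$ be invariant under all four operators. Then $V'$ is a sum of some of these summands, and $V'^\perp$ is the sum of the others. The orthogonal projection onto $V'$ commutes with all $R_g$, so it preserves $U_s\cap U_u$. This intersection contains $e_u$. It equals $\C e_u$, because $\pi_s$ is injective on $U_s$ and has rank one on $U_u$. After exchanging $V'$ and $V'^\perp$ if necessary, we may thus assume $e_u\in V'$.

The vector $e_u$ has a non-zero component in every $V_\theta$, so $V_0\subseteq V'$. In Case II the operator $A_{st}$ is invertible, so $V'$ also contains $(1-R_s)U_t=U_s$. In both cases $V'=V$.
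\end{proof}

\subsection{The remaining relations}
\label{ss26}

We can now define $\rho$.

{\bf Case II.} Send $r_1,r_2,r_3,r_4$ to $R_s,R_t,R_v,R_u$, in this order. The relations \eqref{eq:b29} hold by Lemmas \ref{lem:pairs} and \ref{lem:plane}\eqref{p1}. The center acts by scalars, by Lemma \ref{lem:irr}, and $R_s^3=1$.

The element $r_2r_4r_3$ is sent to $WR_v$. Since $\theta^3\ne1$, Lemma \ref{lem:plane}\eqref{p2} shows that $WR_v$ has three distinct eigenvalues on $V_\theta$. Since $\theta^4=1$, each of them has eighth power $\eta^8$. On $V_0^\perp$, the operator $WR_v$ is the identity. Hence $(WR_v)^{24}=1$, and \eqref{eq:29rel} holds. By Lemma \ref{lem:lattice}, we obtain $\rho\colon\Gamma_{29}\to\PU(M)$.

{\bf Case I.} Here $V=U_t\oplus U_u\oplus U_v$ and $1+J+J^2=0$. We need one more operator, defined for $y\in U$ by
\[
Ty_t=(Jy)_u,\qquad Ty_u=-(J^2y)_t-y_u,\qquad Ty_v=(Jy)_v .
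\]
It preserves each $V_\theta$, and $T^2+T+1=0$. The vectors $e,f$ form a basis of $L$, and $e_s=e_u$, $f_s=f_t$ in $V$. So $M=L_t\oplus L_u\oplus L_v$, and $T$ preserves $M$.

Let us check that $T$ is unitary on $V_\theta$. The vectors $Ta_t=\theta a_u$ and $Ta_v=\theta a_v$ have the same Gram matrix as $a_t$ and $a_v$. For $Ta_u=-\theta^2a_t-a_u$, we find from \eqref{eq:matrix} that
\begin{align*}
(1-\eta)H(Ta_u,Ta_v)&=\bar\theta(-\theta^2-1)=1=A_{vu},\\
(1-\eta)H(Ta_u,Ta_t)&=\bar\theta\big(\eta(\theta^2+\theta)-1+\eta\big)=-\bar\theta=A_{tu},\\
H(Ta_u,Ta_u)&=2+2\operatorname{Re}\frac{\theta(1+\theta)}{1-\eta}=1 .
\end{align*}

Send $\tau,\sigma_1,\sigma_2,\sigma_3$ to $T,R_t,R_v,R_s$. Lemma \ref{lem:pairs} gives the relations in \eqref{eq:b4} that do not involve $\tau$. The operator $T$ preserves $U_v$. It also preserves $U_s=\C f_t+\C e_u$, because $f=-J^2e$ gives $Tf_t=-e_u$ and $Te_u=f_t-e_u$. So $T$ commutes with $R_v$ and $R_s$. Furthermore,
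\[
R_tTa_t=\theta a_u+a_t=(T+1)a_t=-T^2a_t .
\]
Thus $TR_tT$ acts as $-1$ on $U_t$, and \eqref{eq:conj} gives $\br_4(T,R_t)$. This proves \eqref{eq:b4}.

Since $TR_tT^{-1}=R_u$, Lemma \ref{lem:irr} shows that the center of the Artin group acts by scalars. It also shows that $\langle T,R_t,R_v\rangle$ is irreducible on $V_\theta$. The element $(TR_tR_v)^3$ is central in this group, which is a quotient of the Artin group of type $B_3$. So it acts on $V_\theta$ by a scalar $\lambda_\theta$. Taking determinants and using $T^3=1$, we get $\lambda_\theta^3=\eta^6=-1$. Hence $(TR_tR_v)^{18}=1$. Together with $R_t^4=T^3=1$, this is \eqref{eq:dmrel}, and we obtain $\rho\colon\GDM\to\PU(M)$.

\section{Compact curves and holomorphic forms}
\label{sec:forms}

In this section we prove Theorems \ref{thm:b} and \ref{thm:a}. From now on, $\Gamma$ stands for $\GDM$ in Case I and for $\Gamma_{29}$ in Case II. We view $\B^N$ as the set of negative lines in $V$, with $N=5$ or $9$. A plane of signature $(1,1)$ in $V$ defines a {\em complex geodesic}, that is, a totally geodesic holomorphic disc $D\subset\B^N$.

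\subsection{A triangle group}
\label{ss31}

If an element of $\mathrm{U}(1,1)$ has two eigenvalues with ratio $e^{i\phi}\ne1$, $\phi$ real, then it acts on the disc as a rotation through $\pm\phi$. We combine this with a standard fact.

\begin{lemma}
\label{lem:tri}
Let $\alpha,\beta$ be rotations of the hyperbolic plane with distinct centers, through angles $\pm2\pi/k$ and $\pm2\pi/l$, where $k,l\ge3$ are integers. If $\alpha\beta$ has order $2$, then $\langle\alpha,\beta\rangle$ is the cocompact triangle group of type $(2,k,l)$.
\end{lemma}

\begin{proof}
Write $\alpha=\iota_1\iota_2$ and $\beta=\iota_2\iota_3$ as products of reflections, where the axis of $\iota_2$ joins the two centers. Since $\iota_1\iota_3$ has order $2$, the three axes bound a right triangle. Its other two angles are acute, and congruent to $\pm\pi/k$ and $\pm\pi/l$ modulo $\pi$. So they equal $\pi/k$ and $\pi/l$.
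\end{proof}

Define $\Delta\subset\Gamma$ by $\Delta=\langle\sigma_2,\ \sigma_1\tau\sigma_1\tau^{-1}\rangle$ in Case I, and by $\Delta=\langle r_3,\ r_2r_4\rangle$ in Case II. Then $\rho(\Delta)$ is generated by the classes of $R_v$ and $W$.

\begin{prop}
\label{prop:curve}
The group $\rho(\Delta)$ preserves a complex geodesic $D\subset\B^N$, and acts on it as the cocompact triangle group of type $(2,p,12)$.
\end{prop}

\begin{proof}
Take $\theta=e^{2\pi i/m}$. In both cases $-\eta\theta=e^{2\pi i/12}$. The unit vectors $a,b$ from Lemma \ref{lem:plane} satisfy
\[
|H(b,a)|^2=\frac{|1-\eta\theta|^2}{|1-\eta|^2}\ge\frac{2+\sqrt3}{3}>1 .
\]
So $\Pi_\theta$ has signature $(1,1)$, and it defines an invariant complex geodesic $D$.

By \eqref{eq:plane}, the eigenvalues on $\Pi_\theta$ are $1,\eta$ for $R_v$, and $1,-\eta\theta$ for $W$. These operators therefore rotate $D$ through $\pm2\pi/p$ and $\pm2\pi/12$. Their centers are distinct, since $W$ does not preserve the eigenline $\C a$ of $R_v$. By Lemma \ref{lem:plane}\eqref{p2}, their product has order $2$ on $D$. Now apply Lemma \ref{lem:tri}.
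\end{proof}

\subsection{Proof of Theorem \ref{thm:b} completed}
\label{ss32}

After Section \ref{sec:reps}, only Zariski density remains. By Lemma \ref{lem:irr}, $\rho(\Gamma)$ fixes no point of the closed ball, and it preserves no proper complex totally geodesic submanifold.

Let $Z\subseteq\B^N$ be any invariant complete totally geodesic submanifold. Its boundary contains the limit set of $\rho(\Delta)$, which is $\partial D$ by Proposition \ref{prop:curve}. So $D\subseteq Z$. A totally geodesic submanifold of the ball is either complex or totally real. Hence $Z$ is complex, and $Z=\B^N$.

By Chen and Greenberg \cite[\S4]{CG}, a subgroup of $\PU(N,1)$ that fixes no point of the closed ball and preserves no proper totally geodesic submanifold is discrete or dense. The real Zariski closure of $\rho(\Gamma)$ is such a subgroup. It is closed and infinite, with finitely many components, so it is all of $\PU(N,1)$. \hfill$\Box$

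\subsection{A non-vanishing criterion}
\label{ss33}

The only input we need from automorphic forms is the following.

\begin{theorem}[Shimura {\cite[\S8]{Sh}}]
\label{thm:shimura}
Let $\Lambda\subset\PU(N,1)$ be an arithmetic lattice of the simplest type, cocompact or not. Then $\B^N$ carries a non-zero closed holomorphic $1$-form that is invariant under a subgroup of finite index in $\Lambda$.
\end{theorem}

See also Wallach \cite{Wa}. We will move such a form by the commensurator until it is non-zero on a given curve. This device is well known; compare \cite{Od,Ag,Ve,LP}.

\begin{prop}
\label{prop:crit}
Let $\Lambda\subset\PU(N,1)$ be an arithmetic lattice of the simplest type, and let $\varrho\colon G\to\Lambda$ be a homomorphism from a finitely generated group. Suppose that $G$ has a subgroup $G_0$ such that $\varrho(G_0)$ preserves a complex geodesic $D$ and acts cocompactly on it. Then the restriction maps
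\[
H^1(G',\C)\longrightarrow H^1(G'\cap G_0,\C)
\]
have unbounded rank, as $G'$ runs through the subgroups of finite index in $G$. In particular, $\vb_1(G)=\infty$.
\end{prop}

\begin{proof}
Let $\Omega$ be the space of closed holomorphic $1$-forms on $\B^N$ that are invariant under some subgroup of finite index in $\Lambda$. It is stable under the commensurator $C$ of $\Lambda$, which is dense in $\PU(N,1)$. We claim that the space $\Omega|_D$ of restrictions to $D$ is infinite-dimensional.

Suppose not. Then $\Omega|_D$ is closed under locally uniform limits. By Theorem \ref{thm:shimura}, there is $\alpha\neq0$ in $\Omega$. The form $(g^*\alpha)|_D$ lies in $\Omega|_D$ for $g\in C$, hence for all $g\in\PU(N,1)$. Let $E\subseteq\Omega|_D$ be the span of these forms. It is non-zero, since $\PU(N,1)$ is transitive on unit tangent vectors. It is stable under $\Aut(D)$, since automorphisms of $D$ extend to the ball.

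Being finite-dimensional, $E$ is then stable under the complexified Lie algebra of $\Aut(D)$. In the standard coordinate $z$ on the disc, this algebra contains $z^2\partial_z$. The Lie derivative along this field sends $z^kdz$ to $(k+2)z^{k+1}dz$, so it raises the order of vanishing at $0$ by exactly one. Iterating it gives infinitely many independent elements of $E$. This contradiction proves the claim.

Given $k\ge 1$, choose $\alpha_1,\dots,\alpha_k\in\Omega$ with independent restrictions to $D$. Let $\Lambda'\subseteq\Lambda$ be a subgroup of finite index fixing all of them, and set $G'=\varrho^{-1}(\Lambda')$. Write $\alpha_j=d\varphi_j$, with $\varphi_j$ holomorphic on $\B^N$. For $\gamma\in G'$ the function
\[
\chi_j(\gamma)=\varphi_j\circ\varrho(\gamma)-\varphi_j
\]
is constant, and $\chi_j\colon G'\to\C$ is a homomorphism.

If $\sum\lambda_j\chi_j$ vanishes on $G'\cap G_0$, then the restriction of $\sum\lambda_j\varphi_j$ to $D$ is invariant under a group acting cocompactly. By the maximum principle it is constant, so all $\lambda_j$ vanish. Thus the restriction map has rank at least $k$.
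\end{proof}

\subsection{Proof of Theorem \ref{thm:a}}
\label{ss34}

By Lemma \ref{lem:lattice} and Proposition \ref{prop:sign}, $\PU(M)$ is an arithmetic lattice of the simplest type in $\PU(N,1)$. By Proposition \ref{prop:curve}, the criterion of Proposition \ref{prop:crit} applies to $\rho\colon\Gamma\to\PU(M)$ and to the subgroup $\Delta$. Hence $\vb_1(\GDM)=\vb_1(\Gamma_{29})=\infty$, and the same holds for all commensurable groups. \hfill$\Box$

\section{Further applications}
\label{sec:appl}

To prove Theorem \ref{thm:c}, we still have to consider some lattices in $\PU(2,1)$. We then turn to congruence kernels.

\subsection{Deligne--Mostow surfaces}
\label{ss41}

The argument in this subsection is the known one, by forgetful maps; see \cite{D11} and \cite[\S7.2]{D23}. We include it in order to check that it covers every class.

The non-arithmetic Deligne--Mostow lattices in $\PU(2,1)$ form nine commensurability classes \cite{KM,Mc}, represented in the table below. Forgetting a point outside $S$ gives a surjection
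\[
\pi_1^{\mathrm{orb}}(\MM_{0,5}/\Sigma)\longrightarrow\pi_1^{\mathrm{orb}}(\MM_{0,4}/\Sigma).
\]
For $\Sigma=1,S_2,S_3$, the target is the triangle group of type $(\infty,\infty,\infty)$, $(2,\infty,\infty)$, $(2,3,\infty)$, respectively.

A twist around a pair containing the forgotten point becomes trivial. Any other pair determines a cusp of $\MM_{0,4}$. A half twist is sent to a loop around the corresponding cusp of $\MM_{0,4}/\Sigma$. A Dehn twist is sent to the square of this loop if a transposition in $\Sigma$ fixes the cusp, and to the loop itself otherwise. So each relation from \S\ref{ss21} becomes trivial or becomes a power of a loop around a cusp. The table lists the exponents, cusp by cusp.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccll}
\hline
weights & $\Sigma$ & forgotten & exponents & quotient\\
\hline
$(3,3,3,7,8)/12$ & $1$ & $3$ & $\{2\},\{6,12\},\{6,12\}$ & $(2,6,6)$\\
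$(3,3,5,6,7)/12$ & $1$ & $3$ & $\{3\},\{4\},\{6,12\}$ & $(3,4,6)$\\
$(4,4,4,5,7)/12$ & $1$ & $4$ & $\{3\},\{4,12\},\{4,12\}$ & $(3,4,4)$\\
$(4,6,6,6,8)/15$ & $1$ & $4$ & $\{5,15\}$ three times & $(5,5,5)$\\
$(5,7,7,7,10)/18$ & $S_3$ & $5$ & $\{9,36\}$ & $(2,3,9)$\\
$(5,5,5,11,14)/20$ & $1$ & $5$ & $\{2\},\{5,20\},\{5,20\}$ & $(2,5,5)$\\
$(6,6,9,9,10)/20$ & $S_2$ & $10$ & $\{4\},\{5,20\}$ & $(2,4,5)$\\
$(7,9,9,9,14)/24$ & $1$ & $7$ & $\{4,24\}$ three times & $(4,4,4)$\\
$(13,15,15,15,26)/42$ & $S_3$ & $13$ & $\{7,84\}$ & $(2,3,7)$\\
\hline
\end{tabular}
\end{center}

\medskip
The forgotten point is indicated by the numerator of its weight, and $S_2$ exchanges the two points of weight $6/20$. Taking the greatest common divisor at each cusp, we see that the lattice maps onto the triangle group in the last column. All nine triangle groups are hyperbolic, so they contain surface groups of arbitrarily large genus with finite index. Hence all nine lattices have $\vb_1=\infty$.

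\subsection{The mirror of $\Gamma_{29}$}
\label{ss42}

The generators $r_j$ are conjugate in $\Gamma_{29}$. Let $G\subset\Gamma_{29}$ be the stabilizer of the mirror of $r_3$ in $\B^3$. By definition, Yu's lattice $\Lambda_{29}$ is the quotient of $G$ by the finite subgroup fixing this mirror pointwise. As $G$ is virtually torsion-free, $\vb_1(G)=\vb_1(\Lambda_{29})$.

By \eqref{eq:b29}, the elements $(r_2r_3)^3$ and $(r_2r_4r_3)^2$ commute with $r_3$. So they generate a subgroup $G_0\subseteq G$.

\begin{lemma}
\label{lem:mirror}
The group $\rho(G_0)$ preserves a complex geodesic in $\B^9$, and acts on it as the cocompact triangle group of type $(2,4,12)$.
\end{lemma}

\begin{proof}
We work in Case II, with $\eta=\omega$ and $\theta=i$. The operators $X=(R_tR_v)^3$ and $Y=(WR_v)^2$ preserve the plane $\Pi'=V_\theta\cap a^\perp$, which has signature $(1,1)$. Let $x$ and $y$ be the orthogonal projections of $a_t$ and $b$ to $\Pi'$. From \eqref{eq:matrix},
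\[
H(a,a_t)=\frac{-\eta}{1-\eta},\qquad H(b,a)=\frac{1-\eta\theta}{1-\eta},\qquad H(b,a_t)=\frac{\eta^2\theta}{1-\eta}.
\]
It follows that
\[
H(x,x)=\frac23,\qquad H(y,y)=\frac{1-\sqrt3}{3},\qquad H(y,x)=\frac{\eta(1-\eta^2\theta)}{(1-\eta)^2},
\]
and so $|H(y,x)|^2=(2-\sqrt3)/9$. Let $P_x,P_y$ be the orthogonal projections of $\Pi'$ onto $\C x$ and $\C y$. Then
\[
\tr(P_xP_y)=\frac{|H(y,x)|^2}{H(x,x)H(y,y)}=\frac{1-\sqrt3}{4}.
\]

On the span of $a_t$ and $a$, the operator $R_tR_v$ has trace $\eta$ and determinant $\eta^2$, so its cube is $-1$. It is the identity on the orthogonal complement. Thus $X=1-2P_x$ on $\Pi'$. By Lemma \ref{lem:plane}\eqref{p2}, $Y$ acts by $\eta^2\theta$ on $y$, and by $\eta^2\bar\theta^2$ on the line of $\Pi'$ orthogonal to $y$. So $Y$ is proportional on $\Pi'$ to $Y'=1-(1+i)P_y$. We find
\[
\tr(XY')=-\frac{(1+i)(1+\sqrt3)}{2},\qquad \det(XY')=i .
\]
Hence $\tr(XY')^2/\det(XY')=2+2\cos(2\pi/12)$.

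On the disc defined by $\Pi'$, the elements $XY$ and $Y^{-1}$ are therefore rotations through $\pm2\pi/12$ and $\pm2\pi/4$, and their product $X$ has order $2$. Their centers are distinct, since otherwise $XY$ would have order dividing $4$. Lemma \ref{lem:tri} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:c}}
\label{ss43}

Part \eqref{c1}. The arithmetic Deligne--Mostow lattices are of the simplest type \cite[\S12]{DM}, so they are covered by the results recalled in \S\ref{ss11}. A non-arithmetic one either lies in $\PU(2,1)$ or is commensurable with $\GDM$; see \cite{KM,Mc}. The first case was treated in \S\ref{ss41}, and the second in Theorem \ref{thm:a}.

Part \eqref{c2}. By \cite[Theorem 1.1 and \S5]{D20}, such a lattice is commensurable with a Deligne--Mostow lattice, or is arithmetic of the simplest type, or equals $\Gamma_{29}$. We conclude by Part \eqref{c1}, \S\ref{ss11} and Theorem \ref{thm:a}, respectively.

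Part \eqref{c3}. By Lemma \ref{lem:mirror}, Proposition \ref{prop:crit} applies to the restriction of $\rho$ to the mirror stabilizer $G$. Hence $\vb_1(\Lambda_{29})=\vb_1(G)=\infty$. \hfill$\Box$

\subsection{Congruence kernels}
\label{ss44}

Both $\GDM$ and $\Gamma_{29}$ have adjoint trace field $k=\Q(\sqrt3)$, and both are generated by complex reflections of finite order with entries in $\Z[i,\omega]$; see \cite{D20}. So each of them has a subgroup of finite index $\Gamma_0$ that lifts to $\mathbf{G}(\OO_k)$, where $\mathbf{G}$ is the special unitary group of a hermitian form of rank $4$ over $\Q(i,\omega)$. The {\em congruence kernel} is the kernel of the natural map from the profinite completion $\widehat\Gamma_0$ to $\mathbf{G}(\widehat\OO_k)$.

\begin{prop}
\label{prop:csp}
The congruence kernels of $\GDM$ and $\Gamma_{29}$ are infinite.
\end{prop}

\begin{proof}
The group $\Gamma_0$ is Zariski dense in the simply connected group $\mathbf{G}$, and its adjoint trace field is $k$. By strong approximation \cite{We}, the image of $\widehat\Gamma_0$ is open in $\mathbf{G}(\widehat\OO_k)$. Open subgroups of $\mathbf{G}(\widehat\OO_k)$ have finite abelianization. If the congruence kernel were finite, the same would be true for all open subgroups of $\widehat\Gamma_0$. But one of these maps onto $\widehat\Z$, by Theorem \ref{thm:a}.
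\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol, {\em Virtual Betti numbers of symmetric spaces}, arXiv:math/0611828.

\bibitem{Be} D.~Bessis, {\em Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. {\bf 181} (2015), 809--904.

\bibitem{BM} D.~Bessis, J.~Michel, {\em Explicit presentations for exceptional braid groups}, Experiment. Math. {\bf 13} (2004), 257--266.

\bibitem{CG} S.~S.~Chen, L.~Greenberg, {\em Hyperbolic spaces}, in: Contributions to analysis, Academic Press, New York, 1974, 49--87.

\bibitem{CHL} W.~Couwenberg, G.~Heckman, E.~Looijenga, {\em Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES {\bf 101} (2005), 69--161.

\bibitem{DM} P.~Deligne, G.~D.~Mostow, {\em Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES {\bf 63} (1986), 5--89.

\bibitem{D11} M.~Deraux, {\em Forgetful maps between Deligne--Mostow ball quotients}, Geom. Dedicata {\bf 150} (2011), 377--389.

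\bibitem{D20} M.~Deraux, {\em A new non-arithmetic lattice in $\PU(3,1)$}, Algebr. Geom. Topol. {\bf 20} (2020), 925--963; arXiv:1710.04463.

\bibitem{Dvol} M.~Deraux, {\em Volumes of $3$-ball quotients as intersection numbers}, Trans. Amer. Math. Soc. {\bf 373} (2020), 343--383.

\bibitem{D23} M.~Deraux, {\em On subgroups of finite index in complex hyperbolic lattice triangle groups}, arXiv:2207.07373.

\bibitem{DPP} M.~Deraux, J.~R.~Parker, J.~Paupert, {\em New non-arithmetic complex hyperbolic lattices II}, Michigan Math. J. {\bf 70} (2021), 133--205.

\bibitem{DE} B.~Deroin, B.~Eynard, {\em Toledo invariants of topological quantum field theories}, preprint, 2022.

\bibitem{Ho} P.~N.~Hoefsmit, {\em Representations of Hecke algebras of finite groups with BN-pairs of classical type}, thesis, University of British Columbia, 1974.

\bibitem{Ka} M.~Kapovich, {\em Noncoherence of arithmetic hyperbolic lattices}, Geom. Topol. {\bf 17} (2013), 39--71; arXiv:1005.4135.

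\bibitem{KM} A.~Kappes, M.~M\"oller, {\em Lyapunov spectrum of ball quotients with an application to commensurability questions}, Duke Math. J. {\bf 165} (2016), 1--66.

\bibitem{Kz} D.~Kazhdan, {\em Some applications of the Weil representation}, J. Analyse Math. {\bf 32} (1977), 235--248.

\bibitem{LP} C.~Llosa Isenrich, P.~Py, {\em Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. {\bf 235} (2024), 233--254; arXiv:2204.05788.

\bibitem{MM} G.~Malle, J.~Michel, {\em Constructing representations of Hecke algebras for complex reflection groups}, LMS J. Comput. Math. {\bf 13} (2010), 426--450; arXiv:0909.4040.

\bibitem{Mc} C.~T.~McMullen, {\em The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces}, Amer. J. Math. {\bf 139} (2017), 261--291.

\bibitem{Mo80} G.~D.~Mostow, {\em On a remarkable class of polyhedra in complex hyperbolic space}, Pacific J. Math. {\bf 86} (1980), 171--276.

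\bibitem{Mo86} G.~D.~Mostow, {\em Generalized Picard lattices arising from half-integral conditions}, Publ. Math. IH\'ES {\bf 63} (1986), 91--106.

\bibitem{Od} T.~Oda, {\em A note on the Albanese variety of an arithmetic quotient of the complex hyperball}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 28} (1981), 481--486.

\bibitem{Sh} G.~Shimura, {\em Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan {\bf 31} (1979), 561--592.

\bibitem{St} M.~Stover, {\em Residual finiteness and discrete subgroups of Lie groups}, arXiv:2407.07680.

\bibitem{Th} W.~P.~Thurston, {\em Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. {\bf 1} (1998), 511--549.

\bibitem{To} D.~Toledo, {\em Maps between complex hyperbolic surfaces}, Geom. Dedicata {\bf 97} (2003), 115--128.

\bibitem{Ve} T.~N.~Venkataramana, {\em Virtual Betti numbers of compact locally symmetric spaces}, Israel J. Math. {\bf 166} (2008), 235--238.

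\bibitem{Wa} N.~R.~Wallach, {\em Square integrable automorphic forms and cohomology of arithmetic quotients of $\mathrm{SU}(p,q)$}, Math. Ann. {\bf 266} (1984), 261--278.

\bibitem{We} B.~Weisfeiler, {\em Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. {\bf 120} (1984), 271--315.

\bibitem{Ye} S.-K.~Yeung, {\em Holomorphic one-forms, integral and rational points on complex hyperbolic surfaces}, J. Reine Angew. Math. {\bf 697} (2014), 1--14.

\bibitem{Yu} C.~Yu, {\em A nonarithmetic lattice from a mirror in the Couwenberg--Heckman--Looijenga construction}, arXiv:2611.00270.

\end{thebibliography}

\end{document}
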